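# Conjunctive queries of bounded treewidth are learnable from membership queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that conjunctive queries of bounded treewidth can be learned exactly, in polynomial time, from membership queries alone, given an upper bound $n$ on their size. For treewidth $k$ the running time is $n^{2^{O(k)}}$, and we prove an unconditional lower bound of $n^{2^{\Omega(k)}}$. The same bounds hold for the size of uniquely characterizing sets of examples. Knowledge of $n$ is necessary from treewidth 3 on. For α-acyclic queries it is not needed.

## 1. Introduction

Suppose we can run an unknown conjunctive query (CQ) on databases of our choice. Can we reconstruct it efficiently? This is exact learning with membership queries [1].

**Conventions.** We fix a schema, of maximum arity $\rho$, and identify a CQ with its canonical structure. We call its answer variables *constants* and reserve the word *variable* for the existential ones. The number of constants is arbitrary and known to the learner. We take them to be distinct. (If repetitions are allowed in a head of fixed length $r$, they are revealed by $2^r$ queries on the full two-element structure.)

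Homomorphisms preserve constants. A membership query asks whether the target $C$ satisfies $C\to E$ for a chosen example $E$. Two CQs are equivalent exactly when they are homomorphically equivalent.

The *size* of a CQ is the larger of its number of elements and its number of facts. Its *graph* joins two variables if they occur in a common fact, and its treewidth is that of this graph. Let $\mathcal Q(n,k)$ be the class of CQs of size at most $n$ and treewidth at most $k$, where $n\ge2$ and $k\ge1$.

A set of labelled examples *characterizes* $A$ within a class if $A$ fits them and every query in the class that fits them is equivalent to $A$. The examples asked by a learner on target $A$ form such a set.

### Previous results

Ten Cate and Dalmau [4] proved that *c-acyclic* CQs are polynomial-time learnable with membership queries and have polynomial-size characterizations. These are the queries in which every cycle of the incidence graph passes through a constant. The class excludes cycles of variables, and even two atoms that share two variables.

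For classes of bounded expansion, which include bounded treewidth, they derived learnability from the restricted dualities of Nešetřil and Ossona de Mendez [14], with no elementary time bound. They left open whether larger classes than the c-acyclic one are efficiently learnable. Given a size bound, exhaustive search takes exponential time.

All CQs are efficiently learnable if equivalence queries are also available [5], or in the PAC model with membership queries [6]. Later results using membership queries alone concern tree-shaped queries under ontologies [10] and temporal queries [8]. To my knowledge no polynomial bound was known for treewidth 2, for either learning or characterization.

### New results

**Theorem 1.** There is a deterministic algorithm that, given $n$ and $k$, learns every CQ equivalent to a member of $\mathcal Q(n,k)$ from membership queries alone. It runs in time $n^{2^{O(k)}}$, asks $2^{O(k)}n^2\log n$ queries, and outputs the core of the target.

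Within the same time one can compute, for any core $A$ of size at most $n$, one positive and at most $n$ negative examples that characterize $A$ within $\mathcal Q(n,k)$.

Bounded treewidth modulo equivalence is the tractability condition in Grohe's classification of CQ evaluation [11]. Every class on the tractable side of that classification is therefore efficiently learnable, given a size bound.

**Theorem 2.** Consider Boolean CQs over one binary relation, and measure a set of examples by its total number of elements.

- **(a)** For large $n$ and $2\le k\le\frac12\log_2 n$, some query in $\mathcal Q(n,k)$ has no characterization within $\mathcal Q(n,k)$ smaller than $n^{\Omega(2^{k/2}/k)}$.
- **(b)** Within the CQs of size at most $n$ and maximum degree at most 18, some query has no characterization smaller than $2^{n^{\Omega(1)}}$.
- **(c)** Within all CQs of treewidth at most 3, the directed cycle of length $2d$ has no characterization smaller than $2^d$.

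By (a), $\mathcal Q(n,k(n))$ is polynomial-time learnable **if and only if** $k(n)$ is bounded. No complexity assumption is involved. By (b), the bounded-expansion theorem of [4] cannot be made efficient.

A size bound is a customary input in learning theory, but the learner of [4] does not need one. By (c), it cannot be dropped from Theorem 1. We can still enlarge the learnable class in the model of [4]. Call a CQ *acyclic* if its facts have a join tree, meaning a tree in which the facts containing any given variable form a subtree. This includes all α-acyclic and all c-acyclic CQs.

**Theorem 3.** Acyclic CQs are polynomial-time learnable from membership queries with no size bound.

### Method

The main task is to certify that a constraint instance of bounded treewidth has no solution, using $O(\log n)$ bits per value and one test per constraint. The set of all possible labels then becomes a polynomial-size example.

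Labels that describe ancestors in a shallow decomposition are familiar from local certification, where they give $O(\log^2 n)$ bits [9]. That would yield only quasi-polynomial examples. The logarithmic scheme of [7] certifies a fixed property of a whole graph. Here the property is part of the input, and only the values in a putative solution take part in the tests.

Our labels keep a constant number of bits per ancestor, so they cannot name most ancestors. Lemmas 8 and 9 show that the tests nevertheless force the labels to be truthful about everything we need.

## 2. Reduction to a universal unsolvable instance

A *pattern* is a connected hypergraph $(V,\mathcal E)$ whose hyperedges are nonempty, cover $V$, and may be repeated. Its graph $\Gamma$ joins vertices that share a hyperedge.

An *instance* consists of a graph $G$, a map $h:V(G)\to V$, and a set $R_e$ for each $e\in\mathcal E$. The members of $R_e$ are maps $g:e\to V(G)$ such that $hg=\mathrm{id}$ and $g(e)$ is a clique. We think of $h^{-1}(a)$ as the possible values of $a$. A *solution* is a map $s:V\to V(G)$ with $s|_e\in R_e$ for all $e$.

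**Theorem 4.** Given $n$, $k$ and a pattern with $|V|,|\mathcal E|\le n$, one can compute in time $n^{2^{O(k)}}$ disjoint label sets $\Lambda_a$ ($a\in V$) and relations $P_e\subseteq\prod_{a\in e}\Lambda_a$ with the following properties.

- *Soundness.* No choice of one label for each $a\in V$ satisfies every $P_e$.
- *Completeness.* Every unsolvable instance with at most $n$ vertices and treewidth at most $k$ has a labelling $\lambda(v)\in\Lambda_{h(v)}$ such that adjacent vertices get different labels and $\lambda\circ g\in P_e$ for all $g\in R_e$.

We prove this in Sections 3–6. First we deduce Theorem 1. A *section* of a homomorphism $\pi:B\to A$ is a homomorphism $s:A\to B$ with $\pi s=\mathrm{id}$.

**Lemma 5.** Given a CQ $A$ of size at most $n$, one can compute in time $n^{2^{O(k)}}$ at most $n$ structures $B_J$, with homomorphisms $\pi_J:B_J\to A$, such that:

1. no $\pi_J$ has a section;
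2. if $C\in\mathcal Q(n,k)$ and $h:C\to A$ has no section, then $C\to B_J$ for some $J$.

*Proof.* Partition the facts of $A$ into *blocks*. Each component $V$ of the graph of $A$ gives the block of facts meeting $V$. This block defines a pattern, with one hyperedge for the variables of each fact. Each fact without variables is a block by itself, with $V=\emptyset$.

Fix a block $J$, and apply Theorem 4 if $V\neq\emptyset$. The elements of $B_J$ are the constants, the labels, and a fresh element $a^*$ for each element $a\notin V$ of $A$, constants included. Let $\pi_J$ be the natural projection.

Consider a potential fact that projects to a fact $f$ of $A$. Call it *critical* if $f\in J$, every constant position of $f$ holds that constant itself, and positions of the same variable hold the same label. Put every noncritical one into $B_J$. Put a critical one into $B_J$ exactly when $V\ne\emptyset$ and its labels satisfy $P_f$.

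A section would send every fact of $J$ to a critical fact. This is impossible by soundness, or by construction if $V=\emptyset$. This proves (1).

For (2), each block gives an instance. Its graph is the graph of $C$ induced on $h^{-1}(V)$, and $R_f$ consists of the maps $g$ with $hg=\mathrm{id}$ that send $f$ to a fact of $C$. A block without variables counts as solvable if its fact is in $C$. Solutions of all blocks would combine into a section, so some block $J$ is unsolvable.

Map the constants of $C$ to themselves, each $v\in h^{-1}(V)$ to $\lambda(v)$, and every other $v$ to $h(v)^*$. Suppose a fact of $C$ has a critical image over $f$. Then $V\neq\emptyset$, as otherwise $J$ would be solvable. Adjacent variables have different labels, so the fact comes from some $g\in R_f$. Its image is therefore in $B_J$. ∎

*Proof of Theorem 1.* We use the generalize-and-minimize scheme of [4]. We may assume that the target $C$ is in $\mathcal Q(n,k)$.

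Maintain a positive example $A$ that is *minimal*: no fact can be deleted, and every variable occurs in a fact. Every homomorphism $C\to A$ is then onto on elements and facts. Hence $A$ has size at most $n$. Minimality also makes $A$ a core.

To minimize a positive example, list its facts. Use binary search to find the shortest prefix that is positive together with the facts already kept. Keep the last fact of that prefix and repeat on the facts before it, stopping when the prefix is empty. The kept set is minimal, so at most $n+1$ searches are needed.

Start by minimizing the structure containing all facts over the constants and one further element. In each round, ask about all the $B_J$.

- If all are negative, Lemma 5(2) gives $A\to C$. Output $A$.
- If some $B_J$ is positive, minimize it to $A'$ and continue with $A'$.

In the second case the composite $C\to A'\to A$ is onto on elements and facts, hence so is $A'\to A$. If this map were injective, its inverse would be a section of $\pi_J$. So $A'$ has more elements than $A$, and there are at most $n+1$ rounds. The stated bounds follow.

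Finally, let $A$ be any core. Every endomorphism of $A$ is an automorphism, so a homomorphism $A\to B_J$ could be turned into a section. Thus the $B_J$ are negative examples for $A$. By Lemma 5(2), together with the positive example $A$ they characterize $A$. ∎

In the terminology of [4], the $B_J$ form a *frontier* for the core $A$ relative to $\mathcal Q(n,k)$.

## 3. Two tools

Fix a pattern and put $w=3k+3$. For $L\subseteq V$, let $N(L)$ be the set of vertices outside $L$ with a $\Gamma$-neighbour in $L$. Let $[a]_Y$ be the component of $a$ in $\Gamma-Y$, taken to be empty if $a\in Y$. We write $X+j$ and $X-j$ for adding and removing an element, and $[\ell]$ for $\{1,\dots,\ell\}$ when $\ell$ is an integer.

**Lemma 6.** There is $D=O(w\log n)$ such that every graph $G$ with at most $n$ vertices and treewidth at most $k$ has a rooted forest $F$ on $V(G)$ with these properties:

- $F$ has at most $D$ levels;
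- every edge of $G$ joins an ancestor to a descendant;
- for each $v$, fewer than $w$ proper ancestors of $v$ have a neighbour in the subtree $F_v$.

*Proof.* By [2, 3], $G$ has a rooted tree decomposition of width at most $3k+2$ and depth $O(\log n)$. Assign each vertex to its highest bag, and order the vertices assigned to each bag linearly. This defines a forest order with the first two properties. A proper ancestor of $v$ with a neighbour in $F_v$ occurs both at or above the bag of $v$ and at or below it. It therefore lies in that bag, as does $v$. ∎

The second tool is a finite automaton that walks in $\Gamma-Y$, for an unknown *blocked set* $Y$ with $|Y|<w$, and leads all vertices of a component to a few destinations. It uses the higher low points of a depth-first search tree, as in Kosinas's connectivity oracle [12].

Fix a depth-first search tree $T$ of $\Gamma$, with subtrees $T_a$. The set $N(T_a)$ consists of proper ancestors of $a$. List them from the root downwards as $\mathrm{low}_1(a),\mathrm{low}_2(a),\dots$.

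The state set $\Sigma$ consists of $\mathsf{start}$, $\mathsf{up}_j$ and $\mathsf{down}_{j,r}$, for $1\le r\le j\le w$. In a *configuration* $(a,\sigma)\in V\times\Sigma$, the automaton *probes* a neighbour $b$ of $a$. The step is *free* if $b\notin Y$ and *blocked* otherwise.

- **State $\mathsf{up}_j$**, with $\mathsf{start}$ treated as $\mathsf{up}_1$. If $a$ is the root, halt with output $\top$. Otherwise probe the parent $b$. If free, go to $(b,\mathsf{up}_j)$. If blocked, go to $(a,\mathsf{down}_{j,j})$ when $\mathrm{low}_j(a)$ exists, and halt with output $\top$ when it does not.
- **State $\mathsf{down}_{j,r}$, with $a$ adjacent to $b=\mathrm{low}_r(a)$.** Probe $b$. If free, go to $(b,\mathsf{up}_1)$. If blocked, go to $(a,\mathsf{up}_{j+1})$.
- **State $\mathsf{down}_{j,r}$, otherwise.** Probe the first child $b$ such that $\mathrm{low}_r(a)=\mathrm{low}_{r'}(b)$ for some $r'$. Necessarily $r'\le r$. If free, go to $(b,\mathsf{down}_{j,r'})$. If blocked, halt with output $b$.

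The probe does not depend on $Y$. A free step moves to the probe, and a blocked step does not move. Let $\mathrm{run}(a,Y)$ be the sequence of configurations starting from $(a,\mathsf{start})$. It is empty if $a\in Y$.

**Lemma 7.** Let $|Y|<w$ and let $K$ be a component of $\Gamma-Y$. Every run starting in $K$ is well defined, stays in $K$ and halts. In particular it repeats no configuration. Two such runs with the same final state and output have the same final configuration.

*Proof.* The automaton enters a component of $T-Y$ in phase $j=1$ and climbs to its top vertex $z$. In phase $j$ it descends towards an edge to $\mathrm{low}_j(z)$. It then halts, or crosses that edge, or finds $\mathrm{low}_j(z)\in Y$ and returns to $z$ in phase $j+1$.

Thus in phase $j$ the first $j-1$ low points of $z$ lie in $Y$, so $j\le w$. Crossing the edge leads to a component of $T-Y$ with a strictly higher top. Hence the run halts.

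If the output is $b\in Y$, the final vertex is the parent of $b$. If the output is $\top$, the final vertex $z$ satisfies $N(T_z)\subseteq Y$. Then $K\subseteq T_z$, and $z$ is the unique highest vertex of $K$. ∎

## 4. Labels and tests

A label is meant to describe a vertex of $G$ and its ancestors in $F$. Ancestors are referred to by their levels, with roots at level 1.

**Shapes.** A *shape* of length $\ell$ is a sequence $S_1,\dots,S_\ell$ with
$$i\in S_i\subseteq S_{i-1}+i,\qquad |S_i|\le w,\qquad S_0=\emptyset .$$
Note that $S_m\cap[i]\subseteq S_i$ for $i\le m$. A set of levels is *small* if it lies in some $S_i$. So a nonempty $X$ is small exactly when $X\subseteq S_{\max X}$, and there are at most $2^w\ell$ small sets.

Put $S_i^*=\bigcup_{j\in S_i}S_j$. Then $|S_i^*|\le w^2$ and $i\in S_i^*\subseteq S_{i-1}^*+i$.

**Histories.** A *history* is a sequence $c=(c_1,c_2,\dots)$ of vertices of $V$, of length at least $\ell$. Write $c(X)=\{c_j:j\in X\}$. For a nonempty small set $U$ with maximum $j$, put
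$$\mathrm{run}_U(c)=\mathrm{run}(c_j,\,c(U-j)).$$

**Landmarks.** For such $U$ and $j$, and for $x\in U-j$, put
$$M(U,x)=\{b\in N(c_j): b=c_x\ \text{ or }\ c_x\in N([b]_{c(U)})\}.$$
If this set is nonempty, choose from it, by a fixed rule, two possibly equal elements $t^1_{U,x}$ and $t^2_{U,x}$. If possible, choose them so that no component of $\Gamma-c(U)$ contains both. Thus:

> **(M)** If a component of $\Gamma-c(U)$ contains both chosen elements, then it contains all of $M(U,x)$.

We call the symbols $t^1_{U,x},t^2_{U,x}$ *landmarks owned by* $j$. The value of such a landmark depends only on $c|_{S_j}$. When defined, it is a neighbour of $c_j$.

**Statements.** For a vertex $a\in V$ and a shape of length $\ell$, consider the following statements about $c$. Here $X$ and $U$ are small, $U\ne\emptyset$, and $\sigma\in\Sigma$.

1. $c_i=c_j$, for small $\{i,j\}$.
2. $\mathrm{run}_U(c)$ halts in state $\sigma$ with output $o$, where $o$ is $\top$ or $c_j$ for a specified $j\in U-\max U$.
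3. $a=c_j$, for $j\le\ell$.
4. $(a,\sigma)$ occurs in $\mathrm{run}_U(c)$.
5. $c_j\in N([a]_{c(X)})$, for $j\in X$.
6. $t$ is defined and lies in $[a]_{c(X)}$, for a landmark $t$ owned by a level in $X$.

There are $2^{O(w)}\ell$ statements. Each depends only on the restriction of $c$ to one set $S_i^*$.

**Labels.** Put $\kappa=w2^w|\Sigma|^2$. A label in $\Lambda_a$ consists of the following data.

- **(L1)** A *level* $\ell\le D$, a shape of length $\ell$, and a *context* $(c_j)_{j\in S^*_\ell}$ with $c_\ell=a$.
- **(L2)** A truth value for every statement. The label *asserts* those marked true. It *avoids* $X$ if it denies $a=c_j$ for all $j\in X$.
- **(L3)** A set of *live* pairs $(U,\sigma)$, and a *recorded configuration* for each live pair with $\sigma\ne\mathsf{start}$. At most $\kappa$ different configurations are recorded. If $U$ is small, $\max U=\ell$ and the label avoids $U-\ell$, then $(U,\mathsf{start})$ must be live.
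- **(L4)** A family of small subsets of $[\ell-1]$, called *bad*, which includes $\emptyset$. For each bad $X\subseteq S_\ell$, the label names a *witness* hyperedge containing $a$.

A history *fits* the label if it extends the context, gives every statement its marked truth value, and has the following property. For each live $(U,\sigma)$ with $\sigma\neq\mathsf{start}$, the configuration $(a,\sigma)$ occurs in $\mathrm{run}_U(c)$ immediately after the recorded one.

**Tests.** In a tuple of labels indexed by $e$, we refer to each label by its vertex of $V$, and write $\mathrm{lev}$ for its level. The tuple is in $P_e$ if it passes these four tests.

- **(T1)** The levels are distinct. Every shape is a prefix of the longest one, of length $m$ say. All the levels lie in $S_m$. Some history of length $m$ fits all the labels.
- **(T2)** Let $(U,\sigma)$ be live at $a$, put $i=\max U$ and $X=U-i$, and suppose $(a,\sigma)$ probes $b\in e$.
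  - If $\mathrm{lev}(b)\in X$ and the blocked step leads to $(a,\sigma')$, then $(U,\sigma')$ is live at $a$.
  - If $\mathrm{lev}(b)\ge i$, $b$ avoids $X$, and the free step leads to $(b,\sigma')$, then $(U,\sigma')$ is live at $b$.
- **(T3)** If $X$ is bad at $a$, and $b\in e$ has level greater than every member of $X$ and avoids $X$, then $X$ is bad at $b$.
- **(T4)** Suppose $e$ is the witness of $X$ at $a$. Let $\ell$ and $c$ be the level and context of $a$, and put $U=X+\ell$. Then some vertex of $e$ has level outside $U$. Moreover, at every $b\in e\setminus c(U)$ of level greater than $\ell$, the set $\{j\in U:c_j\in N([b]_{c(U)})\}$ is bad.

**Complexity.** The numbers of choices for (L1)–(L4) are at most
$$D2^{wD}n^{w^2},\qquad 2^{2^{O(w)}D},\qquad (n|\Sigma|)^\kappa(\kappa+2)^{2^wD|\Sigma|},\qquad 2^{2^wD}n^{2^w}.$$
Each is $n^{2^{O(k)}}$. By (T1), $P_e$ is empty if $|e|>w$, so there are $n^{2^{O(k)}}$ tuples to examine.

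The existence of a history in (T1) is decided by dynamic programming over $i$, with state $c|_{S_i^*}$. This works because every fitting condition concerns one $S_i^*$, and every index belongs to an interval of these sets. The other tests are direct. This proves the time bound in Theorem 4.

## 5. Completeness

Take an unsolvable instance as in Theorem 4. A *partial assignment* is a map $\tau:Y\to V(G)$ with $h\tau=\mathrm{id}$. It *extends to* a component $L$ of $\Gamma-Y$ if it can be extended over $L$ so as to satisfy all hyperedges meeting $L$. This depends only on $\tau|_{N(L)}$.

Extensions to different components can be combined, which gives the following observation.

> **(S)** Suppose $\tau$ does not extend to $L$, and $\tau'$ is obtained by also assigning a value to $a\in L$. Then either $\tau'$ violates a hyperedge $e$ with $a\in e\subseteq Y+a$, or $\tau'$ does not extend to some component of $L-a$.

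Take $F$ from Lemma 6. Let $v$ have ancestors $v_1,\dots,v_\ell=v$, and put $c_j=h(v_j)$ and $a=h(v)$. Let $S_i$ consist of $i$ and those $j<i$ for which $v_j$ has a neighbour in $F_{v_i}$. This is a shape. Fill in (L1) and (L2) truthfully from $c$.

**Live pairs.** Let $U=X+i$ be small with maximum $i\notin X$. Let $\gamma_0,\dots,\gamma_m$ be an initial segment of $\mathrm{run}_U(c)$. A *lift* of it is a sequence $z_0=v_i,z_1,\dots,z_m$ in $F_{v_i}$ such that $h(z_p)$ is the vertex of $\gamma_p$ and:

- at a free step, $z_p$ is adjacent to $z_{p+1}$;
- at a blocked step, $z_{p+1}=z_p$, and $z_p$ is adjacent to some $v_j$ with $j\in X$ such that $c_j$ is the probe.

Declare $(U,\sigma)$ live at $v$ if some segment ending in state $\sigma$ has a lift ending at $v$. If $\sigma\neq\mathsf{start}$, record $\gamma_{m-1}$.

We must show that at most $\kappa$ configurations are recorded at $v$. Let $p$ be the last index with $z_p\notin F_v$. If there is none, let $p=0$, in which case $z_0=v$. Either way, $z_p=v_j$ for some $j\in S_\ell$, and $p<m$.

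Every blocked step from time $p$ on is taken inside $F_v$, so its probe lies in $c(Z)$, where $Z=X\cap S_\ell$. Every free step probes a vertex outside $c(X)\supseteq c(Z)$. Hence $\gamma_p,\dots,\gamma_m$ is also the computation from $\gamma_p$ with blocked set $c(Z)$.

Since $\gamma_m=(a,\sigma)$ does not occur earlier, $\gamma_{m-1}$ is determined by $(\gamma_p,Z,\sigma)$. There are at most $w|\Sigma|\cdot2^w\cdot|\Sigma|=\kappa$ such triples.

**Bad sets.** Declare a small $X\subseteq[\ell-1]$ bad if $c$ is injective on $X+\ell$ and the assignment $c_j\mapsto v_j$ ($j\in X$) does not extend to $[a]_{c(X)}$. The empty set is bad because the instance is unsolvable.

For bad $X\subseteq S_\ell$, apply (S) with $a\mapsto v$. In the first case, take the violated hyperedge as witness. In the second, take a hyperedge that contains $a$ and meets the component $L'$ to which the assignment does not extend.

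**The tests.** Let $g\in R_e$. Its image is a clique, so it lies on one root path of $F$. The history of its deepest vertex verifies (T1).

For (T2), either case extends a lift by one step. For (T3), $g(a)$ and $g(b)$ have the same ancestors at the levels in $X$, and $[a]_{c(X)}=[b]_{c(X)}$.

For (T4), put $v=g(a)$. If all levels in $g(e)$ were in $U$, then $e\subseteq c(U)$ and $g$ would agree with $c_j\mapsto v_j$. Both kinds of witness exclude this. If $b\in e\setminus c(U)$, the witness is of the second kind and $[b]_{c(U)}=L'$. The restriction of the assignment to $N(L')$ does not extend to $L'$. When $g(b)$ is a descendant of $v$, this is the required bad set at $g(b)$.

Finally, adjacent vertices have different levels and hence different labels. This proves completeness.

## 6. Soundness

Suppose each vertex of $V$ has been given a label and all tests pass. By (T1), every vertex has a fitting history, and adjacent vertices have a *joint* history that fits both. Histories for different edges need not agree. Using joint histories along paths gives the following propagation rule.

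> **(P)** Let $K$ be connected, with all levels at least $\ell$. The shapes in $K$ agree up to $\ell$. Statements of types 1 and 2 about levels at most $\ell$ have the same truth value throughout $K$. So do statements of types 5 and 6 about a set $X\subseteq[\ell]$, provided all vertices of $K$ avoid $X$.

The last part holds because adjacent vertices outside $c(X)$ lie in the same component of $\Gamma-c(X)$.

Call a nonempty connected set $K\subseteq V$ a *region* if:

- the vertices of $N(K)$ have distinct levels, all smaller than the least level $\ell$ in $K$;
- writing $X(K)$ for the set of these levels, every vertex of $K$ avoids $X(K)$ and denies $c_i=c_j$ for all distinct $i,j\in X(K)$.

The first condition and (T1) give $X(K)+\ell\subseteq S_\ell$. So the statements in the second condition exist, and $|N(K)|<w$. The set $V$ is a region.

For a region $K$ with least level $\ell$, we write $X=X(K)$ and $U=X+\ell$.

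**Lemma 8.** Exactly one vertex of a region $K$ asserts $a=c_\ell$.

*Proof.* A vertex $u$ of level $\ell$ asserts it, by (L1). Suppose that $u'\neq u$ in $K$ does too. Consider the *true* runs from $u$ and from $u'$, with blocked set $N(K)$. Call a configuration $(a,\sigma)$ *marked* if $a$ asserts that it occurs in $\mathrm{run}_U(c)$. Both start configurations are marked, since $u$ and $u'$ avoid $X$.

Let $(a,\sigma)$ be a marked configuration on either run, with probe $b$. Let $c$ be a joint history of $a$ and $b$. If $b\in N(K)$, then $b=c_{\mathrm{lev}(b)}\in c(X)$. If $b\in K$, then $b\notin c(X)$, because $b$ avoids $X$. Hence:

> **(∗)** $\mathrm{run}_U(c)$ contains $(a,\sigma)$ and takes the same step there as the true run.

When the automaton halts at the root without a probe, the same holds for any history fitting $a$. By induction, all configurations of both true runs are marked.

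By (∗), the last vertex of each true run asserts the type 2 statement describing its final state and output. By (P), $u$ asserts both statements. In a history fitting $u$, the $c_j$ with $j\in X$ are distinct, so the two statements coincide. By Lemma 7, the two true runs end in the same configuration.

Let $\gamma=(z,\sigma)$ be the first configuration on the run from $u$ that also lies on the run from $u'$. Start configurations occur only at the beginning of a run, so $\sigma\ne\mathsf{start}$. Thus $\gamma$ has different predecessors $\gamma_1$ and $\gamma_2$ on the two runs.

By (L3), $(U,\mathsf{start})$ is live at $u$. By (T2), liveness follows the true run from $u$. So $(U,\sigma)$ is live at $z$ and has a recorded configuration. The histories used in (∗) for the steps $\gamma_1\to\gamma$ and $\gamma_2\to\gamma$ both fit $z$. Since no run repeats a configuration, the recorded one equals both $\gamma_1$ and $\gamma_2$. This is a contradiction. ∎

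So $K$ has a unique vertex $u$ of level $\ell$, its *top*, and all other vertices of $K$ avoid $U$. The top denies $c_i=c_j$ for all distinct $i,j\in U$, and by (P) so does all of $K$. Therefore each component $K'$ of $K-u$ is a region, with $\ell\in X(K')\subseteq U$. We call these components the *children* of $K$.

From now on, $c$ denotes the context of $u$. It is injective on $U$. It determines the values of all landmarks owned by levels in $U$. Joint histories with $u$ extend $c$, so for every neighbour $b$ of $u$ we have:

> **(N)** If $b\in N(K)$, then $b=c_{\mathrm{lev}(b)}$. If $b\in K$, then $b\notin c(U)$, and $b$ asserts a statement of type 5 or 6 about a subset of $U$ exactly when that statement is true of $b$ and $c$.

The context may name the wrong vertices at the levels in $X$. The next lemma shows that it still computes the boundary levels of each child correctly.

**Lemma 9.** Let $K$ be a region with top $u$ and context $c$.

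- **(i)** If $K'$ is a child of $K$ and $b\in K'$ is adjacent to $u$, then $X(K')=\{j\in U:c_j\in N([b]_{c(U)})\}$.
- **(ii)** Let $y\in N(K)$, and let $t$ be a landmark owned by $\mathrm{lev}(y)$. If a vertex of $K$ asserts the type 6 statement for $t$ and $X$, then the value of $t$ in the context of $y$ is defined and lies in $K$.

*Proof.* We use induction on $|K|$, so both parts hold for the children.

**Part (i).** Both sides contain $\ell$. So we must show, for $x\in X$, that $x\in X(K')$ if and only if $b\in M$, where $M=M(U,x)$ is computed from $c$. Let $y$ be the vertex of $N(K)$ of level $x$.

Suppose $x\in X(K')$. Some vertex of $K'$ is adjacent to $y$. It avoids $U$, so a joint history with $y$ shows that it asserts the type 5 statement for $x$ and $U$. By (P), so does $b$. By (N), $b\in M$.

Conversely, suppose $b\in M$ but $x\notin X'=X(K')$. Injectivity gives $c_x\notin c(X')$. Hence $[b]_{c(X')}$ contains $c_x$, and therefore all of $M$. In particular it contains the values $t^1,t^2$ of the landmarks $t^1_{U,x},t^2_{U,x}$. By (N), $b$ asserts this. These landmarks are owned by the level of $u\in N(K')$, so (ii) for $K'$ gives $t^1,t^2\in K'$.

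Both $t^1$ and $t^2$ are neighbours of $u$. By (N), the vertex $t^1$ asserts the type 6 statement for $t^1_{U,x}$ and $U$. By (P), so does $t^2$. By (N) again, $t^1$ and $t^2$ lie in one component of $\Gamma-c(U)$. By (M), this component contains all of $M$. In particular $c_x\notin M$.

It follows that $y$ is not adjacent to $u$, since otherwise (N) would give $y=c_x\in M$. So $y$ is adjacent to a child $K''$, and $K''\ne K'$ because $x\notin X'$.

Take $b''\in K''$ adjacent to $u$. The direction already proved gives $b''\in M$. Therefore
$$t^1\in[b'']_{c(U)}\subseteq[b'']_{c(X(K''))}.$$
By (N) and (ii) for $K''$, we get $t^1\in K''$. This contradicts $t^1\in K'$.

**Part (ii).** Put $x=\mathrm{lev}(y)$. By (P), $u$ asserts the statement. So the value $z$ of $t$ in $c$ is defined and lies in $[u]_{c(X)}$. Recall that $z$ is adjacent to $c_x$.

Suppose $z=u$. Then $c_x$ is a neighbour of $u$ that lies in $c(U)$. By (N) and injectivity, $c_x=y$. So $u$ and $y$ have a joint history, and their contexts agree on $S_x$. The value of $t$ at $y$ is therefore $u\in K$.

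Suppose $z\ne u$. Then $z\in[b]_{c(U)}$ for some neighbour $b\notin c(U)$ of $u$. By (N), $b$ lies in a child $K'$. Since $z$ is adjacent to $c_x$, part (i) gives $x\in X(K')$, so $y\in N(K')$. Also $z\in[b]_{c(X(K'))}$, and $b$ asserts this by (N). Part (ii) for $K'$ completes the proof. ∎

**End of the proof of Theorem 4.** Choose a smallest region $K$ such that $X(K)$ is bad at some vertex of $K$. There is one, since $\emptyset=X(V)$ is bad everywhere.

By (T3), $X$ is bad at the top $u$. Since $X\subseteq S_\ell$, it has a witness $e\ni u$, and $e\subseteq K\cup N(K)$. By (T4), some $b\in e$ has level outside $U$. Hence $b$ lies in a child $K'$, and $b\notin c(U)$ by (N).

By (T4) and Lemma 9(i), $X(K')$ is bad at $b$. This contradicts the choice of $K$. Theorems 4 and 1 follow. ∎

## 7. Lower bounds: proof of Theorem 2

Suppose examples with $M$ elements in total characterize a connected Boolean query $A$ within some class. Let $E$ be the disjoint union of the negative ones. Then $A\not\to E$. A query $C$ in the class with $C\to A$ and $A\not\to C$ fits every positive example, so $C\to E$.

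Parts (a) and (b) are cut-and-paste arguments, and use the following encoding. Let $\Gamma$ be a connected graph on $[p]$, with $p\geq2$, and let $h:G\to\Gamma$ be a graph homomorphism. Form a digraph $\widehat G$ by orienting each edge towards the larger $h$-value and attaching at each $v$ a new directed cycle of length $p+h(v)$. Define $\widehat\Gamma$ in the same way from the identity map.

Then $\widehat G\to\widehat\Gamma$, and $\widehat\Gamma\to\widehat G$ holds only if $h$ has a section. Indeed, closed directed walks stay within attached cycles, and no number in $(p,2p]$ divides another. So the cycle at $a$ maps onto the cycle at some $v\in h^{-1}(a)$. Edges between different cycles are edges of $G$, so these vertices $v$ form a section.

We take $A=\widehat\Gamma$ in both parts.

**(a)** Put $t=\lfloor k/2\rfloor$ and $m=\lfloor n^{1/4}\rfloor$. Let $\Gamma$ be the complete bipartite graph with sides $x_1,\dots,x_t$ and $z_1,\dots,z_m$.

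For $\alpha:\{0,1\}^t\to[m]$, define $G_\alpha$ as follows. It has $2t$ *cut vertices* $(x_j,b)$, with $b\in\{0,1\}$. For each $i$ and each $y\in\{0,1\}^t$ with $\alpha(y)\neq i$, it has a vertex $(z_i,y)$ adjacent to all $(x_j,y_j)$. The map $h$ is the first projection.

There is no section: choosing the bits $y$ leaves no value for $z_{\alpha(y)}$. Both $A$ and $\widehat G_\alpha$ have treewidth at most $2t\le k$ and size $O(n^{3/4})$. Hence there are homomorphisms $f_\alpha:\widehat G_\alpha\to E$.

Suppose $f_\alpha$ and $f_\beta$ agree on the cut vertices, but $\alpha(y)\ne\beta(y)$. Map each $x_j$ via $(x_j,y_j)$ and each $z_i$ via $(z_i,y)$, together with their cycles. Use $f_\beta$ for $z_{\alpha(y)}$ and $f_\alpha$ elsewhere. This gives $A\to E$, a contradiction.

Therefore $M^{2t}\ge m^{2^t}$, which proves (a).

**(b)** Put $t=\lfloor\frac13\log_2n\rfloor$. Let $\Gamma$ be a grid with $t$ rows. It has a middle column and, on each side, one column for each $y\in\{0,1\}^t$.

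A middle cell has values $b\in\{0,1\}$, and these $2t$ values are the cut vertices. Every other cell has values $(b,d)\in\{0,1\}^2$. Horizontal edges join values with the same $b$. In column $y$, keep only those top values with $d_1=[b_1\ne y_1]$, and let the vertical edges enforce $d_i=d_{i-1}\vee[b_i\ne y_i]$. Deleting the bottom values with $d=0$ makes this column *forbid* the bit string $y$.

For $\alpha\subseteq\{0,1\}^t$, let $G_\alpha$ forbid the strings in $\alpha$ on the left and all other strings on the right. It has no section. Both $A$ and $\widehat G_\alpha$ have degree at most 18 and size $O(n^{2/3}\log^2n)$.

If $y\in\alpha\setminus\beta$, the left half of $G_\beta$ and the right half of $G_\alpha$ together admit $y$. So homomorphisms from $\widehat G_\alpha$ and $\widehat G_\beta$ to $E$ must differ on the cut vertices. Thus $M^{2t}\ge2^{2^t}$, which proves (b).

**(c)** We force many vertices to have distinct images by joining them with walks, as in the walk-power method of [13].

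Take a complete ordered binary tree of height $d$. For each non-root node $z$, create vertices $z^+$ and $z^-$, identified when $z$ is a leaf. If the parent $p$ of $z$ is not the root, add arcs $z^+\to p^+$ and $p^-\to z^-$. For left and right siblings $l,r$ of height $i$, add a directed path of length $2d-2i$ from $l^+$ to $r^-$. Call this digraph $C$.

It has treewidth at most 3. For a node $p$ with children $l,r$, use the bag $\{p^+,p^-,l^+,r^-\}$, adjacent to the bags $\{p^-,l^+,l^-\}$ and $\{p^+,r^+,r^-\}$. Omit $p^\pm$ at the root. Attach the decompositions for $l$ and $r$ to the last two bags. Each added path subdivides an edge lying within a bag.

Sending $z^\pm$ to $\pm\mathrm{height}(z)$ extends to a homomorphism from $C$ to the directed cycle $A$ on $\mathbb Z_{2d}$. Only leaves map to 0, so every directed walk of length $2d$ meets a leaf.

The directed walks of length $2d$ from a leaf end precisely at the leaves strictly to its right. Hence $A\not\to C$, and so $C\to E$. Identifying two leaves would create a closed walk of length $2d$, giving $A\to E$. Therefore $M\ge2^d$. ∎

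## 8. Acyclic queries: proof of Theorem 3

The next lemma extends the "smallest failing component" pointers of [4] from vertices to cliques.

**Lemma 10.** If the pattern has a join tree, Theorem 4 holds with no bound on the number of vertices of the instance.

*Proof.* Add edges to $G$ and order its vertices so that the earlier neighbours of each vertex, its *parents*, form a clique of size at most $k$. Colour greedily with $k^2+k+1$ colours so that each vertex differs from its parents and from their parents.

Regard a clique $Z$ on which $h$ is injective as a partial assignment. Define $\varphi(Z)$ and the *weight* of $Z$ as follows.

- If $Z$ violates a hyperedge with vertex set $h(Z)$, let $\varphi(Z)$ be such a hyperedge. The weight is 0.
- Otherwise let $\varphi(Z)$ be a smallest component $L$ of $\Gamma-h(Z)$ with $N(L)=h(Z)$ to which $Z$ does not extend. The weight is $|L|$.
- If there is no such component, $\varphi(Z)$ is undefined and the weight is infinite.

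In an unsolvable instance, $\varphi(\emptyset)=V$. By (S):

> **(†)** If $\varphi(Z)$ is a component $L$, and $Z+z$ is a clique with $h(z)\in L$, then some subset of $Z+z$ has smaller weight than $Z$.

The label of $v$ lists $h(v)$, its colour, its parents' colours, and the values $\varphi(Z)$ for cliques $Z$ with last vertex $v$, indexed by their colour sets. There are $n^{2^{O(k)}}$ possible labels of this form.

For a tuple of labels over $e$, write $a\prec b$ if the colour of $a$ is a parent colour of $b$. Require that $\prec$ is a strict linear order. For nonempty $Y\subseteq e$, read $\varphi(Y)$ from the label of the last vertex of $Y$, under the colour set of $Y$. Put $\varphi(\emptyset)=V$. Require also that:

- each defined $\varphi(Y)$ is a hyperedge with vertex set $Y$, or a component of $\Gamma-Y$ with neighbourhood $Y$;
- (†) holds for subsets of $e$, with $h$ read as the identity;
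- $\varphi(e)$ is not the hyperedge $e$ itself.

The labels of an unsolvable instance pass these tests, because the colouring makes $\prec$ agree with the vertex order.

For soundness, suppose a labelling of $V$ passes all tests. The value $\varphi(Y)$ does not depend on which hyperedge containing $Y$ is used. Among subsets of hyperedges, choose $Y$ of least weight. This weight is finite. If $\varphi(Y)$ is a hyperedge, the test at that hyperedge fails. So $\varphi(Y)$ is a component $L$.

Root the join tree at a hyperedge containing $Y$. The hyperedges meeting $L$ form a subtree. Each vertex of $Y=N(L)$ occurs both in this subtree and at the root, and hence in the top hyperedge $e$ of the subtree. So $e$ contains $Y$ and meets $L$. Now (†) in $e$ contradicts the choice of $Y$. ∎

An acyclic target has treewidth less than $\rho$, so take $k=\rho$. Its core is acyclic too. To see this, restrict the join tree to the variables of the core. A retraction shows that each restricted set lies within a fact of the core, and deleting hyperedges contained in others preserves acyclicity.

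Run the learner of Section 2 with the following change. Its hypothesis $A$ is always a core no larger than the target.

- If $A$ is acyclic, which can be tested in polynomial time, build the $B_J$ from Lemma 10. Either one of them is positive, or $A$ is correct and we stop.
- If $A$ is not acyclic, it is not equivalent to the target. Apply Lemma 5 with $n$ starting at the size of $A$ and doubling until some $B_J$ is positive. This happens before $n$ exceeds twice the size of the target.

As before, each new hypothesis has more elements than the last. The total time is polynomial in the size of the target. ∎

## 9. Open questions

Can the size bound be dropped for treewidth 2? Are planar CQs polynomial-time learnable given a size bound? The instances in Theorem 2(a) and (b) are in general not planar.
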